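\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\rm U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Umod}{\mbox{$\U$-{\bf mod}}}
\newcommand{\ovS}{\overline{S}}
\newcommand{\qq}{/\!\!/}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Equivariant K-theory without Noetherian hypotheses]
{Equivariant K-theory of filtered module algebras without Noetherian hypotheses}
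\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a filtered module algebra over a quantum group, whose degree zero part $A$ is regular. We prove that $A$ and $S$ have the same equivariant K-groups whenever $A$ and ${\rm gr}\,S$ have finite flat dimension over one another. Neither $S$ nor ${\rm gr}\,S$ need be Noetherian, or even coherent. This strengthens a theorem of Lehrer and Zhang and, for the trivial action, Quillen's theorem on filtered rings. It determines the K-groups of all connected graded module algebras of finite global dimension. We also show that the conclusion fails if $A$ is merely regular coherent.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A connected graded algebra of finite global dimension is a natural candidate for the coordinate ring of a noncommutative affine space. One expects such a space to have the K-theory of a point, and expects the same of its filtered deformations. In the presence of a quantum group $\U$ of symmetries, the equivariant K-groups should be those of the category of finite dimensional $\U$-modules.

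For Noetherian algebras these expectations are theorems. Quillen \cite[\S 6, Theorem 7]{Q} compared the K-theory of a filtered ring $S$ with that of $A=F_0S$, and Bass and Haboush \cite{BH} extended the comparison to actions of reductive groups. Lehrer and Zhang \cite{LZ} introduced equivariant K-groups $K_i^\U$ for module algebras over quantum groups. They proved \cite[Theorem 4.3]{LZ} that $K_i^\U(A)\cong K_i^\U(S)$ if $A$ is left regular, $\ovS={\rm gr}\,S$ is left Noetherian and flat over $A$, and $A$ has finite projective dimension over $\ovS$. From this they obtained the K-groups of left Noetherian quantum symmetric algebras \cite[Theorem 5.3]{LZ}.

These proofs take place in the abelian category of finitely generated modules, and depend on localisation and d\'evissage there. Since the work of Gersten \cite{G} and Waldhausen \cite{W} it has been known that coherence can often replace the Noetherian condition in such arguments. Burklund and Levy \cite{BL} gave a general form of d\'evissage over regular coherent rings, and Efimov \cite{E} recently found the exact range of degrees in which it holds. However, algebras of finite global dimension need not be coherent, even when they are quantum symmetric algebras (Example \ref{noncoherent}). What survives when coherence fails by a bounded amount is the subject of a question in the introduction to \cite{E}.

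In this paper we remove the Noetherian hypothesis on $\ovS$ from the comparison of $K_i^\U(A)$ with $K_i^\U(S)$, and put nothing in its place (Theorem \ref{main}). Flatness is relaxed to finite flat dimension. It follows that every connected graded module algebra of finite global dimension, and every filtered deformation of one, has the equivariant K-theory of a point (Theorem \ref{connected}). To our knowledge this is new even for $K_0$ and the trivial action. The method also shows that the Bass Nil groups of $\Z G$ vanish for every group $G$ of finite homological dimension (Appendix \ref{appendix}).

It is natural to hope that finite homological dimension alone suffices, with no chain condition on $A$ either. We prove the theorem whenever all Laurent polynomial rings over $A$ are regular coherent, but the unrestricted statement is false. Theorem \ref{counter} gives a counterexample in which $A$ is semihereditary and $S$ is a polynomial ring over $A$.

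The main step is a d\'evissage theorem for rings which need not be coherent (Theorem \ref{devissage}). It rests on two known results: the theorem of Burklund and Levy, which we apply only over the base ring, and a theorem of Land and Tamme \cite{LT2} on pushouts. A bounded resolution of the diagonal bimodule lets us treat extensions lying in very high cohomological degrees, and a descending induction on the degree does the rest. The tower of free extensions which we use is analogous to one in \cite[\S 4]{E}, and the induction is formally dual to the proof of nil-invariance of truncating invariants in \cite{LT1}.

Section \ref{equivariant} states the main theorem and reduces it to a statement about rings. Section \ref{sec-devissage} is devoted to d\'evissage, and Section \ref{rings} completes the proof. Quantum symmetric algebras are treated in Section \ref{symmetric}, and the counterexample is constructed in Section \ref{sharp}.

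\section{Equivariant K-theory of filtered module algebras}\label{equivariant}

\subsection{The main theorem}
Let $\U=\U_q(\mathfrak g)$ be a quantum group over $\Bbbk=\C(q)$. All $\U$-modules, including module algebras, are locally finite and of type $(1,\dots,1)$. They are therefore semi-simple, and this is the only property of $\U$ needed for the main theorem. The finite dimensional ones form the category $\Umod$.

Let $S$ be a $\U$-module algebra. An \emph{$S$-$\U$-module} is a $\U$-module $M$ with a left $S$-module structure for which $S\otimes M\to M$ is $\U$-linear. Let $\cP(S,\U)$ consist of those which are finitely generated and projective over $S$. By \cite[Corollary 3.4]{LZ} they are exactly the direct summands of the modules $S\otimes V$ with $V$ in $\Umod$, and exact sequences in $\cP(S,\U)$ split. One sets $K_i^\U(S)=K_i(\cP(S,\U))$.

A ring is \emph{left regular coherent} if every finitely presented left module has a finite resolution by finitely generated projective modules. It is \emph{left regular} if it is also left Noetherian. We call $A$ \emph{stably regular} if $A[t_1^{\pm1},\dots,t_s^{\pm1}]$ is left regular coherent for all $s\ge0$. Left regular rings are stably regular \cite[Chapter XII, \S 2]{Ba}.

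A filtration of $S$ is an exhaustive chain $0=F_{-1}S\subset F_0S\subset F_1S\subset\cdots$ of $\U$-submodules with $1\in F_0S$ and $F_pS\cdot F_rS\subset F_{p+r}S$. We write $A=F_0S$ and $\ovS=\bigoplus_p F_pS/F_{p-1}S$, and regard $A=\ovS/\ovS_+$ as an $\ovS$-module. The same notation is used for filtered rings without $\U$-action.

\begin{theorem}\label{main}
Let $S$ be a filtered $\U$-module algebra. Assume that
\begin{enumerate}
\item $A$ is left regular or, more generally, stably regular;
\item $\ovS$ has finite flat dimension as a right $A$-module;
\item $A$ has finite flat dimension as a right $\ovS$-module.
\end{enumerate}
Then $S\otimes_A-$ induces isomorphisms
\[
K_i^\U(A)\stackrel{\sim}{\longrightarrow}K_i^\U(S),\qquad i=0,1,2,\dots.
\]
\end{theorem}

\begin{remark}
The sides in (2) and (3) are those used in the proofs in \cite{Q,LZ}. Both conditions hold if $\ovS$ has finite weak global dimension, because $\Tor^A_i(N,M)$ is a retract of $\Tor^{\ovS}_i(N,M)$ for all $A$-modules $N$ and $M$.
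\end{remark}

The proof will be completed in Section \ref{proof-main}. We begin by absorbing the $\U$-action into the ring.

\subsection{Reduction to rings}
Let $V_\lambda$ run through the simple objects of $\Umod$, and put $P_\lambda=S\otimes V_\lambda$. Consider
\[
\dot S=\bigoplus_{\lambda,\mu}\Hom_{S\text{-}\U}(P_\lambda,P_\mu)
=\bigoplus_{\lambda,\mu}\Hom_\U(V_\lambda,S\otimes V_\mu),
\]
with product $fg=g\circ f$. The identity maps of the $P_\lambda$ are orthogonal idempotents $e_\lambda$. Let $S^\natural=\Bbbk\oplus\dot S$ be the algebra obtained by adjoining an identity. It depends functorially on $S$.

The $P_\lambda$ are small projective generators of the category of $S$-$\U$-modules. Hence
\[
\Phi(M)=\bigoplus_\lambda\Hom_{S\text{-}\U}(P_\lambda,M)
\]
is an equivalence from this category to that of left $S^\natural$-modules $N$ with $N=\bigoplus e_\lambda N$. It sends $P_\lambda$ to $S^\natural e_\lambda$.

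A filtration of $S$ gives a filtration $F_pS^\natural=\Bbbk\oplus\bigoplus\Hom_\U(V_\lambda,F_pS\otimes V_\mu)$. By semi-simplicity,
\begin{equation}\label{gr}
F_0(S^\natural)=A^\natural,\qquad {\rm gr}(S^\natural)=\ovS^{\,\natural}.
\end{equation}

\begin{lemma}\label{natural}
Let $S$ be a $\U$-module algebra.
\begin{enumerate}
\item There are natural isomorphisms $K_i(S^\natural)\cong K_i(\Bbbk)\oplus K_i^\U(S)$ for $i\ge0$.
\item Let $S\to S_1$ be a homomorphism of module algebras. If $S_1$ has flat dimension at most $d$ as a right $S$-module, then so has $S_1^\natural$ as a right $S^\natural$-module.
\item If $S$ is stably regular, then so is $S^\natural$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $S^\natural$ is the directed union of the subalgebras $\Bbbk+e\dot Se\cong\Bbbk\times e\dot Se$, where $e$ is a finite sum of distinct $e_\lambda$. So the kernel of the split surjection $K_i(S^\natural)\to K_i(\Bbbk)$ is $\colim_e K_i(e\dot Se)$. Finitely generated projective $e\dot Se$-modules correspond to summands of finite sums of the $P_\lambda$ occurring in $e$. The transition maps are induced by the inclusions of these categories, whose union is $\cP(S,\U)$.

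(2) Any left $S^\natural$-module $N$ has the submodule $\bigoplus e_\lambda N\cong\Phi(M)$, and the quotient is a sum of copies of $\Bbbk=S^\natural/\dot S$. The projective resolution $\bigoplus S^\natural e_\lambda\to S^\natural$ of $\Bbbk$ becomes the injection $\dot S_1\to S_1^\natural$ after base change. Thus $\Tor_i^{S^\natural}(S_1^\natural,\Bbbk)=0$ for $i>0$. Now resolve $M$ by direct sums of the $P_\lambda$. This is a free resolution over $S$, and on its terms $S_1^\natural\otimes_{S^\natural}\Phi(-)\cong\Phi(S_1\otimes_S-)$. Therefore
\[
\Tor_i^{S^\natural}(S_1^\natural,\Phi(M))\cong\Phi(\Tor_i^S(S_1,M))=0\qquad(i>d).
\]

(3) Let $L=\Bbbk[t_1^{\pm1},\dots,t_s^{\pm1}]$ with trivial $\U$-action, and put $S_L=S\otimes L$ and $R=S^\natural\otimes L=L\oplus\dot S_L$. A finite matrix over $R$ has entries in $L+e\dot S_Le$ for some $e$, so right multiplication by it respects $R=Re\oplus R(1-e)$. Every finitely presented $R$-module is therefore of the form
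\[
\Phi(M)\oplus\big(R(1-e)\otimes_LN_0\big),
\]
where $M$ is the cokernel of a morphism in $\cP(S_L,\U)$ and $N_0$ is a finitely generated $L$-module. As $R(1-e)$ is free over the regular ring $L$, the second summand has a finite resolution by finitely generated projectives. As $S_L$ is left coherent, $M$ has a resolution by modules $S_L\otimes V$ with $V$ in $\Umod$. A sufficiently high syzygy is finitely generated and projective over $S_L$, so lies in $\cP(S_L,\U)$. Applying $\Phi$ to the truncated resolution deals with the first summand.
\end{proof}

\section{D\'evissage without coherence}\label{sec-devissage}

In Sections \ref{sec-devissage}, \ref{rings} and \ref{sharp} we work with differential graded (dg) rings and modules up to quasi-isomorphism. The grading is cohomological. All tensor products, pushouts and colimits are derived, and $Y/X$ denotes the cone of a map $X\to Y$. ``Ring'' means ordinary ring, and ``bimodule'' means dg bimodule.

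We write $K(B)$ for the nonconnective K-theory spectrum of the category $\Perf(B)$ of perfect $B$-modules. The functor $K$ commutes with filtered colimits and takes Verdier localisation sequences, up to direct summands, to fibre sequences \cite{BGT}. Moreover $K_{i-1}(B)$ is a natural retract of $K_i(B[t^{\pm1}])$; see \cite{Ta} for dg rings.

\subsection{The d\'evissage property}
Let $\Lambda$ be a ring and $M$ a right dg $\Lambda$-module. We write $\ell_\Lambda(M)\ge n$, and say that $M$ has \emph{level} at least $n$, if
\[
H^i(M\otimes_\Lambda N)=0\quad\text{for all $i<n$ and all ordinary left $\Lambda$-modules $N$.}
\]
For an ordinary module, $\ell_\Lambda(M)\ge-d$ means flat dimension at most $d$. The level of a bimodule always refers to its right module structure.

A lower bound on the level is preserved by extensions, retracts and filtered colimits. A complex $N$ with cohomology in degrees $\ge m$ is the colimit of its truncations $\tau^{\le j}N$, which are finite extensions of ordinary modules placed in degrees $\ge m$. So $\ell_\Lambda(M)\ge n$ implies that $M\otimes_\Lambda N$ has cohomology in degrees $\ge n+m$. For a $(\Lambda,A)$-bimodule $M'$ this gives
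\begin{equation}\label{add}
\ell_\Lambda(M)\ge n,\quad \ell_A(M')\ge m\quad\Longrightarrow\quad
\ell_A(M\otimes_\Lambda M')\ge n+m.
\end{equation}

\begin{definition}
Let $n\ge1$. A ring $\Lambda$ satisfies $(D_n)$ if $K(\Lambda)\to K(B)$ is an equivalence for every map of dg rings $\Lambda\to B$ with $\ell_\Lambda(B/\Lambda)\ge n$. We call $(D_1)$ the \emph{d\'evissage property}.
\end{definition}

\begin{proposition}\label{BL}
A stably regular ring has the d\'evissage property.
\end{proposition}

\begin{proof}
In our notation, \cite[Theorem 1.1]{BL} states that if $A$ is left regular coherent and $\ell_A(B/A)\ge1$, then $K_i(A)\to K_i(B)$ is an isomorphism for $i\ge0$. The bound on the level persists on adjoining $t_1^{\pm1},\dots,t_s^{\pm1}$ to both rings. The map on $K_{-s}$ is a retract of the resulting map on $K_0$, so it is an isomorphism too.
\end{proof}

\begin{definition}\label{bounded}
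Let $A\to\Lambda$ be a ring homomorphism. We call $\Lambda$ \emph{homologically bounded over $A$} if there is an integer $d\ge0$ such that
\begin{enumerate}
\item $\ell_A(\Lambda)\ge-d$;
\item the bimodule $\Lambda$ belongs to the smallest class of $\Lambda$-bimodules which is closed under extensions and filtered colimits, and contains $\Lambda\otimes_AX\otimes_A\Lambda$ for every $A$-bimodule $X$ with $\ell_A(X)\ge-d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{devissage}
If $A$ has the d\'evissage property and $\Lambda$ is homologically bounded over $A$, then $\Lambda$ has the d\'evissage property.
\end{theorem}

We prepare for the proof with two lemmas on free extensions.

\subsection{Free extensions of dg rings}
Let $\Lambda\to B$ be a map of dg rings, and $f\colon C\to B$ a map of $\Lambda$-bimodules. Let $T_\Lambda(C)$ be the tensor algebra, mapped to $B$ by $f$ and to $\Lambda$ by the augmentation. Define
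\[
B\qq C=B\qq_\Lambda C=B\amalg_{T_\Lambda(C)}\Lambda .
\]
This is the universal dg ring under $B$ equipped with a null homotopy of the bimodule map from $C$. With cofibrant models it is the tensor algebra over $B$ on $B\otimes_\Lambda C[1]\otimes_\Lambda B$, with $f$ added to the differential. Tensor length gives an exhaustive filtration with
\begin{equation}\label{length}
\begin{gathered}
F_0=B,\qquad F_1=B/(B\otimes_\Lambda C\otimes_\Lambda B),\\
F_r/F_{r-1}\simeq B\otimes_\Lambda(C[1]\otimes_\Lambda B)^{\otimes_\Lambda r}.
\end{gathered}
\end{equation}
By the universal property, the construction commutes with filtered colimits of bimodules over $B$. For the same reason, given a bimodule map $C'\to C$, or a ring map $A\to\Lambda$ and a map $Z\to B$ of $A$-bimodules, we have
\begin{equation}\label{formal}
B\qq C\simeq(B\qq C')\qq(C/C'),\qquad
B\qq_\Lambda(\Lambda\otimes_AZ\otimes_A\Lambda)\simeq B\qq_AZ.
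\end{equation}

\begin{lemma}\label{cell}
If $\Lambda$ satisfies $(D_n)$ and $\ell_\Lambda(B\otimes_\Lambda C)\ge n$, then $K(B)\to K(B\qq C)$ is an equivalence.
\end{lemma}

\begin{proof}
We use the following result of Land and Tamme \cite[Theorems A and 1.1]{LT2}. Given maps of dg rings $B\leftarrow R\to R'$, there is a dg ring $E$ under $R$, through which both maps factor, such that $K$ takes the square
\[
\begin{array}{ccc}
E&\longrightarrow&B\\
\downarrow&&\downarrow\\
R'&\longrightarrow&B\amalg_RR'
\end{array}
\]
to a cartesian square, and $E\simeq R'\times_{B\otimes_RR'}B$ as a bimodule.

Take $R=T_\Lambda(C)$ and $R'=\Lambda$. The composite $\Lambda\to E\to\Lambda$ is the identity. Since $\fib(R\to\Lambda)=R\otimes_\Lambda C$, we have equivalences of $\Lambda$-bimodules
\[
E/\Lambda\simeq\fib(E\to\Lambda)\simeq\fib(B\to B\otimes_R\Lambda)\simeq B\otimes_\Lambda C.
\]
By $(D_n)$, the map $K(\Lambda)\to K(E)$ is an equivalence. Hence so is $K(E)\to K(\Lambda)$, and the cartesian square gives the result.
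\end{proof}

\begin{lemma}\label{tower}
Let $\Lambda\to B$ satisfy $\ell_\Lambda(B/\Lambda)\ge n$, where $n\ge1$. Then $B$ is the colimit of a sequence of dg rings $\Lambda=B_0\to B_1\to\cdots$ with
\[
B_{j+1}=B_j\qq C_j,\qquad \ell_\Lambda(B_j)\ge0,\qquad \ell_\Lambda(C_j)\ge n+1.
\]
\end{lemma}

\begin{proof}
Given $B_j\to B$, let $C_j$ be its fibre as a $\Lambda$-bimodule. The canonical null homotopy of $C_j\to B$ extends $B_j\to B$ to $B_{j+1}=B_j\qq C_j$. Put $Q_j=B_j/C_j$. By construction, the composite
\[
Q_j\longrightarrow F_1B_{j+1}\longrightarrow B_{j+1}\longrightarrow B
\]
is an equivalence of bimodules. As $B_j\to B_{j+1}$ factors through $Q_j$, we get $\colim B_j\simeq B$. We also get $C_{j+1}\simeq B_{j+1}/Q_j$.

Write $\overline B_j=B_j/\Lambda$. If $\ell_\Lambda(C_j)\ge n+1$, the triangle $C_j\to\overline B_j\to B/\Lambda$ shows that $\ell_\Lambda(\overline B_j)\ge n$, and hence $\ell_\Lambda(B_j)\ge0$. So it remains to prove the bound for $C_j$, which we do by induction. It holds for $C_0=(B/\Lambda)[-1]$.

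By \eqref{length}, $B_{j+1}/Q_j$ has an exhaustive filtration whose first term is the cone of $C_j[1]\to B_j\otimes_\Lambda C_j[1]\otimes_\Lambda B_j$. This cone is an extension of the two bimodules
\[
\overline B_j\otimes_\Lambda C_j[1]\qquad\text{and}\qquad
B_j\otimes_\Lambda C_j[1]\otimes_\Lambda\overline B_j,
\]
both of level at least $2n$ by \eqref{add}. The remaining quotients are the $F_r/F_{r-1}$ with $r\ge2$, of level at least $rn$. Thus $\ell_\Lambda(C_{j+1})\ge2n\ge n+1$.
\end{proof}

\begin{proposition}\label{descent}
A ring which satisfies $(D_n)$ for some $n$ has the d\'evissage property.
\end{proposition}

\begin{proof}
It suffices to show that $(D_{n+1})$ implies $(D_n)$ for $n\ge1$. Let $\ell_\Lambda(B/\Lambda)\ge n$, and take the sequence of Lemma \ref{tower}. By \eqref{add} we have $\ell_\Lambda(B_j\otimes_\Lambda C_j)\ge n+1$. So Lemma \ref{cell} and $(D_{n+1})$ show that each $K(B_j)\to K(B_{j+1})$ is an equivalence. Now pass to the colimit.
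\end{proof}

\subsection{Proof of Theorem \ref{devissage}}
Let $d$ be as in Definition \ref{bounded}. Call a $\Lambda$-bimodule $C$ \emph{negligible} if $\ell_\Lambda(C)\ge1$, and $K(B)\to K(B\qq C)$ is an equivalence for every dg ring $B$ under $\Lambda$ with $\ell_\Lambda(B)\ge0$ and every bimodule map $C\to B$.

If $\ell_\Lambda(B)\ge0$ and $\ell_\Lambda(C)\ge1$, then $\ell_\Lambda(B\qq C)\ge0$ by \eqref{length}. The first formula in \eqref{formal} therefore shows that negligible bimodules are closed under extensions. They are closed under filtered colimits because $K$ and $B\qq-$ commute with these.

Next let $Z$ be an $A$-bimodule with $\ell_A(Z)\ge d+1$. We claim that $\Lambda\otimes_AZ\otimes_A\Lambda$ is negligible. Its level over $\Lambda$ is at least $1$ by \eqref{add}. If $\ell_\Lambda(B)\ge0$, then
\[
\ell_A(B\otimes_AZ)=\ell_A(B\otimes_\Lambda\Lambda\otimes_AZ)\ge0-d+(d+1)=1.
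\]
So Lemma \ref{cell}, applied \emph{over $A$}, shows that $K(B)\to K(B\qq_AZ)$ is an equivalence. The claim follows from the second formula in \eqref{formal}.

Now let $C$ be any $\Lambda$-bimodule with $\ell_\Lambda(C)\ge4d+1$. Then $\ell_A(C)\ge3d+1$. Let $Y=\Lambda\otimes_AX\otimes_A\Lambda$ and $Y'=\Lambda\otimes_AX'\otimes_A\Lambda$, where $X$ and $X'$ have level at least $-d$. We have
\[
Y\otimes_\Lambda C\otimes_\Lambda Y'\simeq\Lambda\otimes_A(X\otimes_AC\otimes_AX')\otimes_A\Lambda,
\]
and the middle factor has level at least $d+1$. So this bimodule is negligible. For fixed $Y'$, the class of all $Y$ for which $Y\otimes_\Lambda C\otimes_\Lambda Y'$ is negligible is closed under extensions and filtered colimits, and hence contains $\Lambda$. The same argument in the variable $Y'$ then shows that $C$ is negligible.

Finally, suppose that $\ell_\Lambda(B/\Lambda)\ge4d+1$. All the $C_j$ of Lemma \ref{tower} are negligible, so $K(\Lambda)\to K(B)$ is an equivalence. Thus $\Lambda$ satisfies $(D_{4d+1})$, and Proposition \ref{descent} completes the proof. \hfill$\square$

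\section{K-theory of filtered rings}\label{rings}

We now deduce the version of Theorem \ref{main} without a quantum group action. No base field is needed here.

\begin{theorem}\label{filtered}
Let $S$ be a filtered ring such that $A=F_0S$ has the d\'evissage property, and conditions {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold. Then $K_i(A)\to K_i(S)$ is an isomorphism for all $i\in\Z$.
\end{theorem}

\subsection{Graded rings}

\begin{lemma}\label{homotopy}
If $\Lambda$ has the d\'evissage property, then $K(\Lambda)\to K(\Lambda[t])$ is an equivalence.
\end{lemma}

\begin{proof}
For the zero map $\Lambda[-1]\to\Lambda$ we have $\Lambda\qq\Lambda[-1]=T_\Lambda(\Lambda)=\Lambda[t]$. Apply Lemma \ref{cell} with $n=1$.
\end{proof}

\begin{proposition}\label{graded}
Let $\Lambda=\bigoplus_{w\ge0}\Lambda_w$ be a graded ring such that $A=\Lambda_0$ has the d\'evissage property. Assume that $\ell_A(\Lambda)\ge-d$ and $\ell_\Lambda(A)\ge-d$ for some $d$. Then $\Lambda$ has the d\'evissage property, and $K(A)\to K(\Lambda)$ is an equivalence.
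\end{proposition}

\begin{proof}
We refer to $w$ as the weight. The $A$-bimodule $X=A\otimes_\Lambda A$ is the sum of its weight components $X_w$. Since $X\otimes_AN\simeq A\otimes_\Lambda N$ for every $A$-module $N$, we have $\ell_A(X_w)\ge-d$.

The bimodule $\Lambda$ is the realisation of the bar construction
\[
[p]\longmapsto\Lambda\otimes_A\Lambda^{\otimes_Ap}\otimes_A\Lambda.
\]
(To make this strict, replace $\Lambda$ by a semi-free dg model with generators homogeneous of non-negative weight, and $A$ by its weight zero part.) Filter it by the total weight of the $p$ inner factors. Degeneracies and inner faces preserve this weight, and the two outer faces do not increase it. On the associated graded object, the outer faces act through the augmentation $\Lambda\to A$. Thus the bimodule $\Lambda$ has an exhaustive filtration with quotients $\Lambda\otimes_AX_w\otimes_A\Lambda$, $w\ge0$. So $\Lambda$ is homologically bounded over $A$, and Theorem \ref{devissage} gives the first assertion.

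For the second we use the homotopy of Swan and Weibel. Define $h\colon\Lambda\to\Lambda[t]$ by $h(a)=at^w$ for $a\in\Lambda_w$. By Lemma \ref{homotopy}, evaluation at $t=0$ and at $t=1$ induce the same map on K-groups. Composing with $h$, we see that $\Lambda\to A\to\Lambda$ induces the identity. The composite $A\to\Lambda\to A$ is itself the identity.
\end{proof}

\subsection{Filtered rings}
For a central non-zero-divisor $z$ of a ring $R$, let $\Perf_z(R)$ be the kernel of $\Perf(R)\to\Perf(R[z^{-1}])$. It is the thick subcategory generated by $R/zR$, and the localisation theorem gives a fibre sequence
\begin{equation}\label{loc}
K(\Perf_z(R))\longrightarrow K(R)\longrightarrow K(R[z^{-1}]).
\end{equation}

\begin{lemma}\label{support}
If $\Lambda=R/zR$ has the d\'evissage property, then restriction of scalars induces an equivalence $K(\Lambda)\to K(\Perf_z(R))$.
\end{lemma}

\begin{proof}
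We have $\Perf_z(R)\simeq\Perf(B)$ with $B={\rm RHom}_R(\Lambda,\Lambda)^{\rm op}$. Right multiplication defines a map $\Lambda\to B$, and restriction of scalars corresponds to $B\otimes_\Lambda-$. The resolution $R\stackrel{z}{\to}R$ shows that $H^0B=\Lambda$, that $H^1B\cong\Lambda$ as a bimodule, and that there is no other cohomology. Hence $\ell_\Lambda(B/\Lambda)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
As in \cite{Q}, consider the Rees ring $S'=\bigoplus_p(F_pS)z^p$. We have
\[
S'_0=A,\qquad S'/zS'=\ovS,\qquad S'[z^{-1}]=S[z^{\pm1}].
\]
Choose $d$ with $\ell_A(\ovS)\ge-d$ and $\ell_{\ovS}(A)\ge-d$. Each $F_pS$ is a finite extension of components of $\ovS$, so $\ell_A(S')\ge-d$. Since $\ell_{S'}(\ovS)\ge-1$, \eqref{add} gives $\ell_{S'}(A)\ge-d-1$. Thus Proposition \ref{graded} applies to both $\ovS$ and $S'$.

The inclusion $A[z]\to S'$ induces a map between the sequences \eqref{loc} of the two rings. On the middle terms it is an equivalence, since both are equivalent to $K(A)$ by the inclusions of $A$. As $S'\otimes_{A[z]}A\simeq\ovS$, Lemma \ref{support} identifies the map on the first terms with $K(A)\to K(\ovS)$, which is also an equivalence. Hence $K(A[z^{\pm1}])\to K(S[z^{\pm1}])$ is an equivalence. Setting $z=1$ exhibits $K(A)\to K(S)$ as a retract of it.
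\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-main}
By Lemma \ref{natural}(3) and Proposition \ref{BL}, $A^\natural$ has the d\'evissage property. Apply Lemma \ref{natural}(2) to $A\to\ovS$ and to $\ovS\to A$. In view of \eqref{gr}, the filtered ring $S^\natural$ then satisfies the hypotheses of Theorem \ref{filtered}. So $K_i(A^\natural)\to K_i(S^\natural)$ is an isomorphism, and the theorem follows from Lemma \ref{natural}(1). \hfill$\square$

\section{Quantum symmetric algebras}\label{symmetric}

\subsection{Equivariant K-groups}
When $F_0S=\Bbbk$, the first two conditions of Theorem \ref{main} are automatic.

\begin{theorem}\label{connected}
Let $S$ be a filtered $\U$-module algebra such that $F_0S=\Bbbk$ and $\ovS$ has finite global dimension. Then
\[
K_i^\U(S)\cong K_i(\Umod),\qquad K_i(S)\cong K_i(\Bbbk),\qquad i=0,1,2,\dots.
\]
Moreover, for every $P$ in $\cP(S,\U)$ there are $W$ and $W'$ in $\Umod$ with $P\oplus(S\otimes W)\cong S\otimes W'$.
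\end{theorem}

\begin{proof}
The isomorphisms follow from Theorems \ref{main} and \ref{filtered}, since $\cP(\Bbbk,\U)=\Umod$. In particular $[P]=[S\otimes W']-[S\otimes W]$ for some $W$ and $W'$. As exact sequences split, $P\oplus(S\otimes W)$ and $S\otimes W'$ become isomorphic after adding an object of $\cP(S,\U)$. That object is a summand of some $S\otimes W''$, so we may add $W''$ to $W$ and $W'$.
\end{proof}

Let $V$ be in $\Umod$ and let $I\subset V\otimes V$ be a submodule. Following \cite{LZ}, $T(V)/\langle I\rangle$ is a \emph{quantum symmetric algebra} if the ordered monomials $v_1^{a_1}\cdots v_n^{a_n}$ in some basis of $V$ form a PBW basis. We understand this in the sense of Priddy \cite{P}, whose theorem is invoked in \cite[Theorem 5.5]{LZ}. Thus these monomials form a basis, and each $v_jv_i$ with $j>i$ is a combination of lexicographically earlier ordered monomials.

\begin{corollary}\label{qsym}
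For every quantum symmetric algebra $S$, and every filtered module algebra $S$ whose associated graded algebra is one, we have $K_i^\U(S)\cong K_i(\Umod)$ for all $i\ge0$.
\end{corollary}

\begin{proof}
A quantum symmetric algebra is Koszul \cite[Theorem 5.3]{P} and has Hilbert series $(1-t)^{-n}$. Its Koszul dual therefore has Hilbert series $(1+t)^n$, so its global dimension is $n$.
\end{proof}

\subsection{Examples}

\begin{example}\label{noncoherent}
\emph{Quantum symmetric algebras which are not coherent.} Consider the algebra
\[
\Gamma=\Bbbk\langle x,y,z\rangle/(xy,\ yz,\ xz-zx)
\]
(cf.\ \cite{Po}), with trivial $\U$-action. It has the PBW basis $z^ay^bx^c$. The left annihilator $J$ of $z$ is spanned by the basis elements with $b\ge1$. The elements $yx^c$ are linearly independent modulo $\Gamma_+J$, so $J$ is not finitely generated. Consequently, for any quantum symmetric algebra $S$, the algebra $\Gamma\otimes S$ is a quantum symmetric algebra which is not left coherent. Corollary \ref{qsym} applies to it and to all its equivariant filtered deformations.
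\end{example}

\begin{example}
\emph{The order condition is needed.} It is not enough, even for Noetherian algebras, that the ordered monomials form a basis. Non-Koszul quadratic algebras with such a basis were found by Conner and Goetz \cite{CG}. An algebra of their type is
\[
\Gamma=\Bbbk\langle x,y,w\rangle/(yx-xy,\ w^2,\ wy+yw-x^2).
\]
For the order $x<y<w$, the defining relations together with $wx^2-x^2w$ and $wxy+ywx-x^3$ form a Gr\"obner basis. So $\Gamma$ is a free left $\Bbbk[x,y]$-module on the alternating words $1,w,wx,wxw,\dots$. Modulo $x\Gamma+y\Gamma$ these words are the powers of $z=w+x$. Hence the monomials $x^ay^bz^c$ form a basis.

The elements $x^2$ and $y^2$ are central, and $\Gamma/(x^2,y^2)$ is a finitely generated right $\Bbbk[z]$-module. So $\Gamma\cong\Gamma^{\rm op}$ is Noetherian by \cite[Lemma 8.2]{ATV}. But $\Bbbk[w]/(w^2)$ is a retract of $\Gamma$, so the class of the unit $1+w$ is not in the image of $K_1(\Bbbk)\to K_1(\Gamma)$. For the trivial action, $K_1^\U(\Bbbk)\to K_1^\U(\Gamma)$ is a direct sum of copies of this map, and is not surjective either.
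\end{example}

\section{The hypothesis on the degree zero subalgebra}\label{sharp}

We now show that ``stably regular'' cannot be replaced by ``regular coherent'' in Theorem \ref{main}, even if $\ovS$ has finite weak global dimension.

\begin{theorem}\label{counter}
Over any field $\Bbbk$ there are a left semihereditary algebra $A$ and an integer $m$ such that $K_0(A)\to K_0(A[x_1,\dots,x_m])$ is not surjective.
\end{theorem}

Such an $A$ is left regular coherent, and $S=A[x_1,\dots,x_m]$ has weak global dimension at most $m+1$. With the degree filtration and the trivial action, $S$ satisfies conditions (2) and (3) of Theorem \ref{main}, but not its conclusion.

Write $NK_i(B)$ for the cokernel of $K_i(B)\to K_i(B\otimes_\Bbbk\Bbbk[t])$, where $B$ is a dg algebra or a dg category. Call a complex \emph{coconnective} if it has no cohomology in negative degrees. We start from the cuspidal curve example of Efimov \cite{E}, which builds on work of Neeman \cite{N}, and then turn it into an ordinary ring.

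\begin{lemma}\label{seed}
There is a coconnective dg $\Bbbk$-algebra $B_0$ with $NK_{-1}(B_0)\ne0$, such that $N\otimes_{B_0}M$ is coconnective for all coconnective right and left dg modules $N$ and $M$.
\end{lemma}

\begin{proof}
Let $Y$ be the projective cuspidal cubic. Let $\mathcal K$ be the dg category of bounded complexes of vector bundles on $Y$, and $\cC$ the subcategory of acyclic complexes, so that $\mathcal K/\cC\simeq\Perf(Y)$. The category $\mathcal K$ is a filtered union of perfect categories of finite dimensional algebras, namely the endomorphism algebras of vector bundles. Since $K_0$ is insensitive to nilpotent ideals, $NK_0(\mathcal K)=0$. On the other hand $NK_0(Y)\ne0$, because ${\rm Pic}(Y\times\mathbb A^1)=\Z\oplus\Bbbk[t]$ while ${\rm Pic}(Y)=\Z\oplus\Bbbk$. By localisation, $NK_{-1}(\cC)\ne0$.

By \cite{N}, $\cC$ has a bounded t-structure. Let $X_i$ run through the isomorphism classes of its heart, and put
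\[
B_0=\Bbbk\oplus\bigoplus_{i,j}\Hom^\bullet_{\cC}(X_i,X_j),
\]
with product and idempotents $e_i$ as in Section \ref{equivariant}. This is coconnective. The $X_i$ generate $\cC$, so the argument of Lemma \ref{natural}(1) gives $NK_{-1}(B_0)=NK_{-1}(\cC)$.

Let $N$ and $M$ be coconnective, and put $M'=\bigoplus e_iM$. As complexes, $M'$ and $M/M'$ are filtered colimits of direct summands of $M$, so they are coconnective. The module $M/M'$ is a sum of modules $\Bbbk[-j]$ with $j\ge0$, and $N\otimes_{B_0}\Bbbk\simeq N/\bigoplus Ne_i$ is coconnective. It remains to treat $M'$.

We may view $M'$ as an object of ${\rm Ind}(\cC)$, with $B_0e_i$ corresponding to $X_i$. Write it as a filtered colimit of objects $Z_\alpha$ of $\cC$. Since $M'$ is coconnective, the space of maps $\tau^{<0}Z_\alpha\to M'$ is contractible. Hence $\colim\tau^{<0}Z_\alpha\to M'$ is zero, and $M'$ is a retract of $\colim\tau^{\ge0}Z_\alpha$. Each $\tau^{\ge0}Z_\alpha$ is a finite extension of modules $B_0e_i[-j]$ with $j\ge0$, and $N\otimes_{B_0}B_0e_i[-j]=Ne_i[-j]$ is coconnective.
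\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Starting from $B_0$, define
\[
C_j=\bigoplus_{i\ge1}H^i(B_j)[-i],\qquad B_{j+1}=B_j\qq_\Bbbk C_j,
\]
where $C_j\to B_j$ is a linear choice of cocycles. By \eqref{length}, every $B_j$ is coconnective. All cohomology of positive degree dies in the colimit, which is therefore an ordinary algebra $A$.

Let $R$ be $\Bbbk$ or $\Bbbk[t]$. Comparing the filtrations \eqref{length} gives
\[
R\otimes_\Bbbk B_{j+1}\simeq(R\otimes_\Bbbk B_j)\qq_R(R\otimes_\Bbbk C_j).
\]
Since $R$ is regular and $\ell_R(R\otimes_\Bbbk B_j\otimes_\Bbbk C_j)\ge1$, Lemma \ref{cell} applies at each stage. So $K(R\otimes_\Bbbk B_0)\simeq K(R\otimes_\Bbbk A)$, and $NK_{-1}(A)\ne0$. By Vorst's theorem, in the form proved in \cite{Ta} for dg categories, invariance of $K_0$ under all polynomial extensions implies the same for $K_{-1}$. Thus the split injection $K_0(A)\to K_0(A[x_1,\dots,x_m])$ fails to be surjective for some $m$.

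To see that $A$ is semihereditary we adapt an argument of \AA berg \cite{Ab}. As $B_{j+1}$ is freely generated over $B_j$ by $C_j[1]$, there is an exact sequence of bimodules
\[
0\to B_{j+1}\otimes_\Bbbk C_j[1]\otimes_\Bbbk B_{j+1}\to B_{j+1}\otimes_{B_j}B_{j+1}\to B_{j+1}\to0.
\]
Fix an ordinary left $A$-module $M$. For an ordinary right $A$-module $N$, put $W_j(N)=\fib(N\otimes_{B_0}M\to N\otimes_{B_j}M)$ and $W(N)=\colim W_j(N)$. We obtain triangles, natural in $N$,
\begin{gather*}
W_j(N)\longrightarrow W_{j+1}(N)\longrightarrow N\otimes_\Bbbk C_j[1]\otimes_\Bbbk M,\\
W(N)\longrightarrow N\otimes_{B_0}M\longrightarrow N\otimes_AM.
\end{gather*}
The first shows that $W(N)$ is coconnective, and that $H^0W(N)$ is the increasing union of the $H^0W_j(N)$, with successive quotients embedded in $N\otimes_\Bbbk H^1(B_j)\otimes_\Bbbk M$. The second, with Lemma \ref{seed}, shows that $\Tor_i^A(N,M)=0$ for $i\ge2$, and that $\Tor_1^A(N,M)$ embeds naturally in $H^0W(N)$.

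Now let $N=\prod N_\alpha$. For every vector space $V$, the map $N\otimes_\Bbbk V\to\prod(N_\alpha\otimes_\Bbbk V)$ is injective. By induction on $j$, so is $H^0W_j(N)\to\prod H^0W_j(N_\alpha)$. Since $H^0W_j\subset H^0W$, it follows that $\Tor_1^A(N,M)\to\prod\Tor_1^A(N_\alpha,M)$ is injective. Thus products of flat right $A$-modules are flat, and $A$ is left coherent by Chase's theorem \cite{Ch}. Its finitely generated left ideals are finitely presented and flat, and hence projective.
\end{proof}

\appendix
\section{Group rings and Hochschild dimension}\label{appendix}

Theorem \ref{devissage} involves no grading, and we record two consequences outside the setting of filtered algebras. For regular coefficient rings, the homotopy invariance in the second case is also predicted by the Farrell--Jones conjecture.

\begin{corollary}
Let $\Lambda$ be either
\begin{enumerate}
\item an algebra over a field $\Bbbk$ which has finite flat dimension over $\Lambda\otimes_\Bbbk\Lambda^{\rm op}$, or
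\item a group ring $RG$, where $R$ is stably regular and $G$ has finite homological dimension over $\Z$.
\end{enumerate}
Then $\Lambda$ has the d\'evissage property, and $K_i(\Lambda)\cong K_i(\Lambda[t])$ for all $i\in\Z$.
\end{corollary}

\begin{proof}
Flat modules are filtered colimits of finitely generated free ones. In case (1), a finite flat bimodule resolution therefore shows that $\Lambda$ is homologically bounded over $\Bbbk$. In case (2), take a finite resolution $F_\bullet\to\Z$ by flat $\Z G$-modules. Then $F_\bullet\otimes_\Z RG$, with the diagonal left action of $G$, is a bimodule resolution of $RG$. Since $\Z G\otimes_\Z RG\cong RG\otimes_RRG$ as bimodules, $RG$ is homologically bounded over $R$. Now apply Proposition \ref{BL}, Theorem \ref{devissage} and Lemma \ref{homotopy}.
\end{proof}

\end{document}
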